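\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mylemma}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{myfact}{Fact}

\begin{document}
\title{Noise thresholds for universality of gates\\ with even fan-in}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest gate noise under which formulas can compute every Boolean function is known when the fan-in $k$ is odd (Evans and Schulman) and when $k=2$ (Evans and Pippenger, Unger). We determine it for all remaining $k$. For even $k$ the threshold $\beta_k$ is an explicit algebraic number, for instance $\beta_4\approx 19.73\%$. Below $\beta_k$ all functions can be computed with bounded error. At $\beta_k$ and above, only functions of boundedly many bits can, whichever gates are used. We also show that \emph{circuits} of 2-input gates cannot tolerate noise $1/7$. Hence the Evans--Schulman bound $\frac12-\frac1{2\sqrt2}$ for such circuits is not tight.
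\end{abstract}

\section{Introduction}
\label{sec:intro}
Suppose that every gate of a computing device occasionally outputs the wrong bit, independently of all other gates. Von Neumann \cite{vN} showed that redundancy can make up for such faults if their probability is a small enough constant. How large may this constant be? The answer depends on the fan-in $k$ of the gates. It may also depend on whether the output of a gate can be used many times, as in a circuit, or only once, as in a formula.\footnote{Section \ref{sec:def} defines the model.}

Pippenger \cite{P} proved that formulas cannot tolerate noise $\frac12-\frac1{2k}$, and Feder \cite{F} extended this to circuits. Evans and Schulman \cite{ES99} lowered the bound for circuits to $\frac12-\frac1{2\sqrt k}$. To our knowledge it has not been improved for circuits since.

For formulas some exact thresholds are known. Hajek and Weller \cite{HW} found $\beta_3=1/6$, and Evans and Schulman \cite{ES03} found
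$$\beta_k=\frac12-\frac{2^{k-2}}{k\binom{k-1}{(k-1)/2}}\qquad\mbox{for odd }k.$$
Even fan-in is harder, because there is no balanced majority gate. Evans and Pippenger \cite{EP} showed that 2-input NAND-gates are universal for noise below $\beta_2=(3-\sqrt7)/4$. Unger \cite{U} proved that no formula of 2-input gates does better, by a potential function argument whose polynomial inequalities are checked by computer. He suggested that the method should extend to other fan-in, and conjectured that $\beta_2$ is also the threshold for circuits. Later work treats $k$-input NAND-gates and their bifurcations \cite{GQF}, randomly generated formulas \cite{MS}, unequal noise on AND- and XOR-gates \cite{SWH} and larger alphabets \cite{THC}. It does not give the threshold for arbitrary formulas for any even $k\ge4$.

We give this threshold for all even $k=2n$. Write bits as $\pm1$, and let $T$ be the gate that outputs $+1$ exactly if at least $n+1$ of its $k$ inputs are $+1$. Let $\tau(m)$ be the mean of its output when the inputs are independent with mean $m$. With $b=2^{-k}\binom kn$ we have
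\begin{equation}
\label{tau}
\tau(0)=-b,\qquad \tau'(m)=kb\,\rho(m),\qquad \rho(m):=(1+m)^n(1-m)^{n-1}.
\end{equation}
Let $\mu$ be the smallest positive root of $\tau(m)+m\tau'(m)$, and put
\begin{equation}
\label{beta}
\lambda=\frac1{\tau'(\mu)},\qquad \beta_k=\frac{1-\lambda}2 .
\end{equation}

\begin{mytheorem}
\label{the:main}
Let $k\ge4$ be even, and consider formulas with gates of fan-in at most $k$.
\begin{enumerate}
\item For every $\Delta>0$ there is a constant $c(k,\Delta)$ with the following property. If all gates of a formula fail with probability at least $\beta_k$ and the formula computes $f$ with bias $\Delta$, then $f$ depends on at most $c(k,\Delta)$ input bits.
\item For every $\epsilon<\beta_k$ there is a $\Delta>0$ such that every Boolean function is computed with bias $\Delta$ by some formula whose gates fail with probability exactly $\epsilon$.
\end{enumerate}
\end{mytheorem}

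For $k=2$, definition (\ref{beta}) gives $(3-\sqrt7)/4$, and the two statements are the theorems of \cite{U} and \cite{EP}. So the threshold for formulas is now known for every fan-in. The first values are as follows, with the new ones in bold.
\begin{center}
\begin{tabular}{c|ccccccc}
$k$&2&3&4&5&6&7&8\\ \hline
$\beta_k$&0.0886&0.1667&\textbf{0.1973}&0.2333&\textbf{0.2498}&0.2714&\textbf{0.2821}
\end{tabular}
\end{center}
Like Unger's theorem, part 1 allows all gates, perfect inputs, different noise on different gates, and noise exactly at the threshold. Its proof needs no computer.

Our second result concerns the conjecture for circuits.

\begin{mytheorem}
\label{the:circ}
If a circuit with gates of fan-in at most $2$, each failing with probability at least $1/7$, computes $f$ with bias $\Delta$, then $f$ depends on at most $10/(7\Delta^2)$ input bits.
\end{mytheorem}

The bound of \cite{ES99} for this case is $\frac12-\frac1{2\sqrt2}\approx0.1464$, whereas $1/7\approx0.1429$. The gain is small, but it shows that their bound is not the threshold. We neither prove nor disprove Unger's conjecture.

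\subsection{Outline of the proof}
\label{sec:outline}
In a formula the inputs of a gate are independent, so the mean of its output is a multilinear function of the means of its inputs. Let the means move, and describe a wire by a pair $(m,d)$, its mean and the velocity of that mean. We construct a concave potential function $h$ such that the convex set
$$K=\{(m,d):\ |m|\le1,\ |d|\le h(m)\}$$
is preserved by every gate with noise $\beta_k$. This makes every gate a contraction in the metric $dm/h(m)$, so a deep formula forgets its inputs. Weighting the bias by a function of the mean is Unger's idea \cite{U}, and $1/h$ plays the role of his potential. Invariant convex sets underlie the proofs for odd fan-in \cite{HW,ES03}.

The difficulty is to handle all gates, and all choices of $k$ different input means, for all $k$ at once. Optimizing over the gate leaves the mean absolute value of a weighted sum of independent bits. If $h(m)$ were $1-m^2$, all weights would be equal, and a theorem of Hoeffding would reduce everything to one variable. That function is not preserved, but it can be repaired by bending it downwards at $m=\pm\mu$. The bend changes the weights so little that $T$ remains the best gate in the one case where the bend is needed.

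Section \ref{sec:bias} proves that $K$ is preserved (Lemma \ref{lem:main}). Section \ref{sec:mainproof} derives Theorem \ref{the:main}. Section \ref{sec:circ}, which can be read independently, proves Theorem \ref{the:circ}.

\section{Definitions}
\label{sec:def}
Wires carry values in $\{-1,+1\}$. A \emph{circuit} is an acyclic network of gates, fed by input bits and constants, with one output wire. It is a \emph{formula} if its gates form a tree. An input bit may label many leaves of this tree. The \emph{depth} of a wire in a formula is the number of gates between it and the output.

A gate \emph{fails with probability} $\epsilon$ if its correct output is negated with probability $\epsilon$, independently of everything else. Throughout, $\epsilon\le1/2$. Failure multiplies the mean of the output by $1-2\epsilon$. Constants and perfect NOT-gates can be absorbed into neighbouring gates, and a gate with fewer than $k$ inputs is a $k$-input gate that ignores some of them.

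As in \cite{U}, a circuit $F$ \emph{computes $f$ with bias} $\Delta$ if $\Prob[F(x)=1]\ge\Prob[F(x')=1]+\Delta$ whenever $f(x)=1$ and $f(x')=-1$. The function $f$ \emph{depends} on bit $i$ if $f(x)\ne f(x')$ for some $x,x'$ that differ only in that bit.

We identify a gate $g:\{\pm1\}^k\to\{\pm1\}$ with its multilinear extension. If $X_1,\dots,X_k$ are independent bits with means $\mathbf m=(m_1,\dots,m_k)$, then
\begin{equation}
\label{fourier}
\E g(X)=g(\mathbf m),\qquad \E[g(X)(X_i-m_i)]=(1-m_i^2)\,\partial_ig(\mathbf m).
\end{equation}
We write $\bar m$ for the average of the $m_i$, and $a_+=\max\{a,0\}$.

\section{Bias reduction for noisy gates}
\label{sec:bias}
In this section and the next, $k=2n\ge4$ and $M=1/(k+1)\le1/5$. The function $\rho$ from (\ref{tau}) increases on $[-1,1/(k-1)]$. It satisfies $\rho(0)=1$ and $\rho(m)\le1+m$ on $[-1,1]$. By the definition of $\mu$ and $\lambda$,
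\begin{equation}
\label{fixed}
\lambda\tau'(\mu)=1,\qquad\lambda\tau(\mu)=-\mu .
\end{equation}

\begin{myfact}
\label{fact:mu}
We have $\frac1{2k+1}<\mu<\frac{M(1+M)}2<\frac1{2k}$. Moreover $\lambda<1$ and $\tau(M)<0$.
\end{myfact}
\begin{IEEEproof}
The equation for $\mu$ reads $\Phi(m):=k\left(m\rho(m)+\int_0^m\rho\right)=1$, and $\Phi$ increases on $[0,1/(k-1)]$. At $m=1/(2k+1)$, the bound $\rho(s)\le1+s$ gives
$$\Phi(m)\le k(2m+\tfrac32m^2)=1-m+\tfrac34m(1-m)<1.$$
For $0\le s\le1/(2k)$ we have $(n-1)s(1+s)\le1/4$, hence $\rho(s)\ge(1+s)(1-(n-1)s^2)\ge1+\frac34s$. At $m=M(1+M)/2$ we have $2km=1-M^2<1$, and so
$$\Phi(m)\ge k(2m+\tfrac98m^2)=1-M^2+\tfrac9{32}M(1+M)(1-M^2)>1 .$$
Finally, $\tau'(\mu)\ge kb\ge3/2$, and $\tau(M)/b\le-1+k(M+M^2/2)=-1+(1-M)(1+M/2)<0$.
\end{IEEEproof}

We use the constants
$$\sigma_1=1-(k+1)\mu,\qquad\kappa=\sigma_1-2\mu,\qquad\omega=1+\frac3{4k-1},\qquad e=\frac{k+2}{(2k+1)^2}.$$
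Fact \ref{fact:mu} gives $(k+3)\mu<(1+2M)(1+M)/2<1$. With the lower bound on $\mu$ this yields
$$0<\kappa<\frac{k-2}{2k+1},\qquad\sigma_1<\frac12,\qquad 1+\mu<\omega\le1+M .$$
Since also $1-(k-1)\mu<(k+2)/(2k+1)$, we get
\begin{equation}
\label{ebound}
\frac{\kappa(m-\mu)}{1-m}\le\frac{\kappa\,(1-(k-1)\mu)}{k-2}\le e\qquad\mbox{for }\mu\le m\le\frac1{k-1}.
\end{equation}

Let $q(m)=1-m^2-\kappa(m-\mu)$. At $m=\mu$ we have $q(m)<\omega(1-m)$. At $m=1/(k-1)$ the opposite holds, by (\ref{ebound}) and because $\frac1{k-1}-\frac3{4k-1}=\frac{k+2}{(k-1)(4k-1)}>e$. Let $\nu\in(\mu,\frac1{k-1})$ be the first point at which $q(\nu)=\omega(1-\nu)$. Our \emph{potential function} is
\begin{equation}
\label{h}
h(m)=\begin{cases}1-m^2&\mbox{if }|m|\le\mu,\\ q(|m|)&\mbox{if }\mu\le|m|\le\nu,\\ \omega(1-|m|)&\mbox{if }\nu\le|m|\le1.\end{cases}
\end{equation}
As $\nu$ is the first crossing, $-q'(\nu)=2\nu+\kappa\le\omega$. Hence $h$ is even and concave, and $h(m)\le\omega(1-|m|)$ everywhere. From $\omega(1-\nu)\le1-\nu^2$ we get $\omega\le1+\nu$, so also $h(m)\le1-m^2$ everywhere. Therefore $K=\{(m,d):|m|\le1,\ |d|\le h(m)\}$ is contained in the convex set
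$$K_1=\bigl\{(m,d):\ |m|\le1,\ |d|\le\min\{1-m^2,\,(1+M)(1-|m|)\}\bigr\}.$$
Apart from $(\pm1,0)$, the extreme points of $K$ are $(m,\pm h(m))$ with $|m|\le\nu$, and those of $K_1$ are $(m,\pm(1-m^2))$ with $|m|\le M$.

\subsection{Technical Lemmas}
For $|\sigma|\le2$ define
$$\psi_\sigma(m)=\lambda\left[(1-m^2)\tau'(m)-\sigma\tau(m)\right],\qquad G(\sigma)=\max_{|m|\le1}\psi_\sigma(m).$$
From (\ref{tau}) and (\ref{fixed}),
\begin{equation}
\label{psi}
\psi_\sigma'(m)=\lambda\bigl(1-\sigma-(k+1)m\bigr)\tau'(m),\qquad\psi_\sigma(\mu)=1-\mu^2+\sigma\mu .
\end{equation}

\begin{myfact}
\label{fact:G}
For $|\sigma|\le2$,
\begin{equation}
\label{Gbound}
G(\sigma)\le1-\mu^2+\sigma\mu+\tfrac14(\sigma-\sigma_1)^2,
\end{equation}
with strict inequality unless $\sigma=\sigma_1$. Moreover $G(\omega)<\omega$.
\end{myfact}
\begin{IEEEproof}
By (\ref{psi}) the maximum is attained at $m_\sigma=(1-\sigma)M$. Thus $G'(\sigma)=-\lambda\tau(m_\sigma)$ and $G''(\sigma)=M\rho(m_\sigma)/\rho(\mu)\le2M<1/2$. Since $m_{\sigma_1}=\mu$, we have $G(\sigma_1)=1-\mu^2+\sigma_1\mu$ and $G'(\sigma_1)=\mu$. This proves (\ref{Gbound}).

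For $\sigma\ge\sigma_1$ we have $m_\sigma\le\mu$, hence $G''(\sigma)\le M$. Put $t=\mu/M<(1+M)/2$ and $a=\omega-1=3M/(4-5M)\le M$. Then $\sigma_1=1-t$, and
\begin{align*}
\frac{G(\omega)-1}M&\le-t^2M+(1+a)t+\frac{(a+t)^2}2\le t+\frac{t^2}2+M(2t-t^2)+\frac{M^2}2\\
&<\frac58+\frac32M+\frac98M^2\le\frac34+\frac{15}{16}M+\frac{75}{64}M^2\le\frac aM .
\end{align*}
In the second line we inserted $t=(1+M)/2$, then used $M\le1/5$, and then expanded $3/(4-5M)$.
\end{IEEEproof}

We need the following theorem of Hoeffding \cite{H}. If $N$ is the number of successes in $k$ independent trials and $N'$ is binomial with $k$ trials and the same mean, then $\E\phi(N)\le\E\phi(N')$ for every convex $\phi$.

\begin{myprop}
\label{prop:hoeff}
Let $X_1,\dots,X_k$ be independent bits with means $m_i$, let $0\le w_i\le1$ and $|\sigma|\le2$, and put $S=\sum_iw_i(X_i-m_i)$. Then
$$\lambda\,\E|S-\sigma|\le\begin{cases}\psi_\sigma(\bar m)&\mbox{if }0\le k\bar m+\sigma\le2,\\ \psi_{-\sigma}(-\bar m)&\mbox{if }-2\le k\bar m+\sigma\le0.\end{cases}$$
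\end{myprop}
\begin{IEEEproof}
As a function of $w_i$, the left side is convex, and by Jensen's inequality it is smallest at $w_i=0$. So we may take all $w_i=1$. By Hoeffding's theorem we may then take all $m_i=\bar m$. Now $S-\sigma=\sum_iX_i-(k\bar m+\sigma)$, and $\sum_iX_i$ is even. In the first case this gives $|S-\sigma|=T(X)(S-\sigma)$, whose mean is $\psi_\sigma(\bar m)/\lambda$ by (\ref{fourier}). The second case follows by negating all $X_i$.
\end{IEEEproof}

The next fact says that raising an input mean above $\mu$ has a bounded effect on the output of $T$.

\begin{myfact}
\label{fact:super}
If $|m_i|\le1/(k-1)$ for all $i$, then $\lambda T(\mathbf m)+\mu\le\lambda\sum_i(m_i-\mu)_+\,\partial_iT(\mathbf m)$.
\end{myfact}
\begin{IEEEproof}
For $i\ne j$ we have $\partial_i\partial_jT=(P_{n-1}-P_n)/2$, where $P_r$ is the probability that exactly $r$ of the other $k-2$ bits are $+1$. The odds of each bit being $+1$ are at most $n/(n-1)$. Counting the ways of changing one $-1$ into a $+1$ gives $nP_n\le(n-1)\frac n{n-1}P_{n-1}$. Hence each $\partial_iT$ is nondecreasing in every coordinate on our domain.

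Let $m_i'=\min\{m_i,\mu\}$. Since $T$ is monotone, $\lambda T(\mathbf m')\le\lambda\tau(\mu)=-\mu$. Along the segment from $\mathbf m'$ to $\mathbf m$ we have $\partial_iT\le\partial_iT(\mathbf m)$. Integrating along this segment proves the claim.
\end{IEEEproof}

We come to the main lemma.

\begin{mylemma}
\label{lem:main}
Let $g$ be any $k$-input gate, let $(m_1,d_1),\dots,(m_k,d_k)\in K$, and put
$$y=\lambda g(\mathbf m),\qquad d=\lambda\sum_id_i\,\partial_ig(\mathbf m).$$
Then $|d|\le h(y)$, and the inequality is strict unless $|y|=\mu$.
\end{mylemma}
\begin{IEEEproof}
Negating all $d_i$ negates $d$, so it is enough to bound $d$ from above. We will show
\begin{align}
d+\sigma|y|&\le G(\sigma)&&\mbox{for }0\le\sigma\le\omega,\label{outer}\\
d-\sigma y&<1+\sigma^2/4&&\mbox{for }|\sigma|<2\mu.\label{inner}
\end{align}
These imply the lemma, as follows.
\begin{itemize}
\item If $|y|<\mu$, then (\ref{inner}) with $\sigma=-2y$ gives $d<1-y^2$.
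\item If $|y|=\mu+u$ with $0\le u<\nu-\mu$, take $\sigma=\sigma_1+2u=2|y|+\kappa\le\omega$. Then (\ref{outer}) and (\ref{Gbound}) give $d\le1-\mu^2-\sigma_1u-u^2=q(|y|)$, strictly if $u>0$.
\item If $|y|\ge\nu$, then (\ref{outer}) with $\sigma=\omega$ and Fact \ref{fact:G} give $d<\omega(1-|y|)$.
\end{itemize}

\emph{Reductions.} The quantity $d-\sigma y$ is affine in each pair $(m_i,d_i)$ separately. So its maximum over $K^k$ or $K_1^k$ is attained at extreme points. A pair $(\pm1,0)$ can be replaced by $(0,1)$ if we substitute the constant into $g$. A pair with $d_i<0$ can be replaced by $(-m_i,-d_i)$ if we negate that input of $g$. Thus we may assume that all pairs are extreme points with $d_i>0$. By (\ref{fourier}),
\begin{equation}
\label{L1}
d-\sigma y=\lambda\,\E[g(X)(S-\sigma)]\le\lambda\,\E|S-\sigma|,\qquad S=\sum_iw_i(X_i-m_i),\quad w_i=\frac{d_i}{1-m_i^2}.
\end{equation}
We also have a symmetry: replacing $g(x)$ by $-g(-x)$ and $\mathbf m$ by $-\mathbf m$ preserves $d$ and negates $y$.

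\emph{Proof of (\ref{outer}).} By the symmetry it suffices to bound $d-\sigma y$. We allow inputs from the larger set $K_1$, so $|m_i|\le M$ and $w_i=1$. Then $|k\bar m+\sigma|\le kM+1+M=2$, and Proposition \ref{prop:hoeff} applies. If $k\bar m+\sigma\ge0$, it bounds (\ref{L1}) by $\psi_\sigma(\bar m)\le G(\sigma)$. Otherwise it gives $\psi_{-\sigma}(-\bar m)$. Since $\tau(-\bar m)\le\tau(M)<0$, this is at most $\psi_\sigma(-\bar m)\le G(\sigma)$.

\emph{Proof of (\ref{inner}).} Now $|m_i|\le\nu$ and $d_i=h(m_i)=1-m_i^2-\kappa(|m_i|-\mu)_+$, so $0<w_i\le1$. The range of $\sigma$ is symmetric, so we may assume $\bar m\ge0$. There are two cases.

$\mathbf{\bar m\le\mu}$: Here $|k\bar m+\sigma|<2$. As $|\sigma|<\sigma_1$, both $\psi_\sigma$ and $\psi_{-\sigma}$ increase on $[-1,\mu]$ by (\ref{psi}). Proposition \ref{prop:hoeff} therefore bounds (\ref{L1}) by $1-\mu^2+|\sigma|\mu$. This is less than $1+\sigma^2/4$ because $|\sigma|\ne2\mu$.

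$\mathbf{\bar m>\mu}$: We first show that $T$ is the best gate. Write
$$S=\sum_iX_i-k\bar m-\sum_i(1-w_i)(X_i-m_i).$$
By (\ref{ebound}), the $i$-th term of the last sum has absolute value at most $(1-w_i)(1+|m_i|)\le e$. If it is nonzero, it has the sign of $X_i$. If exactly $n$ bits are $+1$, then
$$S<-k\mu+ne\le-2\mu,$$
because $ne\le(k-2)/(2k+1)<(k-2)\mu$; the first of these inequalities is $3k^2-8k-4\ge0$. If exactly $n+1$ bits are $+1$, then
$$S\ge2-\frac k{k-1}-(n+1)e\ge\frac23-\frac29>2\mu .$$
Since $S$ increases in each $X_i$, the sign of $S-\sigma$ is always $T(X)$. By (\ref{L1}) we may therefore assume $g=T$.

Let $d^0=\lambda\sum_i(1-m_i^2)\partial_iT(\mathbf m)$. Since $\partial_iT\ge0$, Fact \ref{fact:super} gives
$$d=d^0-\kappa\lambda\sum_i(|m_i|-\mu)_+\,\partial_iT(\mathbf m)\le d^0-\kappa(y+\mu).$$
Put $\sigma'=\sigma+\kappa$. Then $-2\mu<\sigma'<\sigma_1$, so $0<k\bar m+\sigma'<\frac43+\frac12<2$. Applying (\ref{L1}) and Proposition \ref{prop:hoeff} with all weights equal to $1$ gives $d^0-\sigma'y\le G(\sigma')$. As $\sigma'-\sigma_1=\sigma-2\mu\ne0$, Fact \ref{fact:G} now yields
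$$d-\sigma y\le G(\sigma')-\kappa\mu<1-\mu^2+\sigma\mu+\tfrac14(\sigma-2\mu)^2=1+\tfrac14\sigma^2 .$$
\end{IEEEproof}

\section{Proof of Theorem \ref{the:main}}
\label{sec:mainproof}
\subsection{Noise at or above the threshold}
\begin{IEEEproof}[Proof of part 1]
The output of every gate has its mean in $I=[-\lambda,\lambda]$. On $I$ define the metric $\dist(m,m')=\bigl|\int_m^{m'}ds/h(s)\bigr|$. For $r\ge0$ let $\Omega(r)$ be the maximum of $\dist(\ell g(\mathbf m),\ell g(\mathbf m'))$ over all gates $g$, all $\ell\in[0,\lambda]$ and all $\mathbf m,\mathbf m'\in I^k$ with $\dist(m_i,m_i')\le r$ for every $i$. The maximum exists by compactness.

We claim that $\Omega(r)<r$ for $r>0$. Since $h$ is even and decreases in $|m|$, multiplication by a factor in $[0,1]$ does not increase distances. So we may take $\ell=\lambda$. Move each $m_i$ to $m_i'$ in unit time, at constant speed in our metric. Then $(m_i(t),\dot m_i(t)/r)\in K$. By Lemma \ref{lem:main}, $y(t)=\lambda g(\mathbf m(t))$ satisfies $|\dot y|\le rh(y)$. Equality for all $t$ would force $y$ to be constantly $\mu$ or constantly $-\mu$, and then $\dot y=0$, a contradiction. Both sides are continuous, so $\int_0^1|\dot y|/h(y)\,dt<r$. This proves the claim.

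Let $r_0=\dist(-\lambda,\lambda)$ and $r_{j+1}=\Omega(r_j)$. This sequence decreases to a limit $r_\infty$. A convergent subsequence of maximizers shows $\Omega(r_\infty)\ge r_\infty$, so $r_\infty=0$. Choose $D$ with $r_D<2\Delta$. It depends only on $k$ and $\Delta$.

We finish with Pippenger's depth argument \cite{P}. Suppose the formula computes $f$ with bias $\Delta$, and $f$ depends on more than $k^D$ bits. At most $k^D$ leaves have depth at most $D$. So $f$ depends on a bit $x_i$ that labels none of them. Fix the other bits so that $x_i$ determines the value of $f$, and absorb the resulting constants into the gates.

Every remaining wire of depth at most $D$ is the output of a gate. Compare its means for $x_i=1$ and $x_i=-1$. At depth $D$ they are at distance at most $r_0$. The inputs of a gate are independent, so by induction the distance at depth $D-j$ is at most $r_j$. Since $h\le1$, the two means of the output differ by at most $r_D<2\Delta$. This contradicts bias $\Delta$. Hence $c(k,\Delta)=k^D$ works.
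\end{IEEEproof}

\subsection{Noise below the threshold}
The construction follows Evans and Pippenger \cite{EP}, with the negation $\bar T$ of $T$ in place of NAND.

\begin{IEEEproof}[Proof of part 2]
The case $\epsilon=0$ is trivial, so let $\ell=1-2\epsilon\in(\lambda,1)$. A noisy $\bar T$-gate, fed with $k$ independent copies of a formula of mean $m$, has mean $\varphi(m)=-\ell\tau(m)$. The map $\varphi$ is decreasing. We have $\varphi(\mu)>\mu$ by (\ref{fixed}), and $\varphi(1/k)\le0$ because $\rho\ge1$ on $[0,1/k]$. So the fixed point $z$ of $\varphi$ lies in $(\mu,1/k)$, and $|\varphi'(z)|>\lambda\tau'(\mu)=1$.

The map $\varphi^2=\varphi\circ\varphi$ is increasing, sends $[-1,1]$ into $(-1,1)$ and has slope greater than $1$ at $z$. Hence it has fixed points $a^-<z<a^+$. It has no others, by a standard argument \cite{S}. Indeed, $(\log\rho)''<0$, so $|\varphi'|^{-1/2}$ has positive second derivative on $(-1,1)$. This says that $\varphi$ has negative Schwarzian derivative, a property preserved by composition. So $((\varphi^2)')^{-1/2}$ is strictly convex, and $(\varphi^2)'$ equals $1$ at most twice. By Rolle's theorem there are at most three fixed points.

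It follows that $\varphi$ swaps $a^+$ and $a^-$. The iterates of $\varphi^2$ converge to $a^+$ on $(z,1]$ and to $a^-$ on $[-1,z)$, uniformly away from $z$. We call the application of many iterates \emph{restoration}.

Next we build a universal gate. Let $v_j$ be the mean of a noisy $\bar T$-gate that has $j$ inputs of mean $a^+$ and $k-j$ inputs of mean $a^-$. Then $a^+=v_0>v_1>\dots>v_k=a^-$. Choose $1\le r\le k-1$ with $v_{r-1}>z>v_{r+1}$. Feed $r-1$ inputs of the gate with restored copies of the constant $+1$, and $k-1-r$ inputs with restored copies of $-1$. Give each of the two free inputs mean $a^+$ or $a^-$. The three possible output means are as close as we like to $v_{r-1},v_r,v_{r+1}$. The means $\varphi^{2j}(\pm1)$ of the restored constants converge strictly monotonically, and at least one such constant is used. So we can arrange that the middle value differs from $z$. Reading means above $z$ as true, the gate now computes NAND or NOR.

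Say that a wire \emph{represents} $\pm1$ if its mean is within $\eta$ of $a^\pm$. Take $\eta<(a^+-a^-)/4$ so small that, for inputs that represent bits, the output mean of our gate stays on the correct side of $z$ by a fixed margin. After restoration, the output then represents the correct bit. Restoration also turns input bits into wires that represent them. Every function has a NAND-formula and a NOR-formula, and simulating the appropriate one computes it with bias $(a^+-a^-)/4$.
\end{IEEEproof}

One more gate makes the error probability on every input smaller than a constant below $1/2$. Take a constant formula $Z$ with mean close to $v_1\in(a^-,a^+)$, and a constant formula $C$ with mean close to $0$, such as a long chain of noisy identity gates. Output $F$ if $C=1$ and $-Z$ otherwise. The mean of the result is close to $\ell(\E F-v_1)/2$, which for small $\eta$ has the correct sign and is bounded away from $0$.

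\section{Proof of Theorem \ref{the:circ}}
\label{sec:circ}
The argument of Evans and Schulman \cite{ES99} works backwards through the gates. In the form given by Polyanskiy and Wu \cite{PW}, it replaces the observation of a noisy wire by an observation of the noiseless value that is made only with probability $(1-2\epsilon)^2$. We follow this scheme with one change. When one input of an AND-gate goes unobserved, the other input matters less, and a cheaper observation of it is enough.

Order the wires topologically, with the input bits first. Here a wire may feed any number of gates. Let $y_W$ be the value of wire $W$. If $W$ is the output of a gate, let $s_W$ be its value before the noise. Given all earlier wires, $y_W$ has mean $\ell_Ws_W$ with $0\le\ell_W\le5/7$. We count as inputs of a gate only the wires on which it depends. So each gate is constant, unary, or, up to negations, the PARITY or the AND of two different wires. Put
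$$p=\frac{15}{28},\qquad R=\frac{21}{20},\qquad L=\frac{10}7,\qquad\mbox{so that}\quad\Bigl(\frac57\Bigr)^2R=p,\quad\frac pL=\frac38 .$$

A \emph{probe} returns a reading in $\{\pm1\}$. Given all wires, the readings of different probes are independent. There are three kinds.
\begin{center}
\begin{tabular}{l|l|l|l}
probe on $W$&mean of the reading&wires touched&weight\\ \hline
strong probe&$y_W$&$W$&$p$\\
weak probe&$y_W/\sqrt L$&$W$&$p/L$\\
gate probe&$s_W/\sqrt R$&the inputs of the gate $W$&$1$
\end{tabular}
\end{center}
A \emph{configuration} $\mathcal C$ is a finite list of probes, and its weight is the sum of their weights. For two inputs $x,x'$ of the circuit, let $P,P'$ be the joint distributions of the readings. Their Le Cam divergence is
\begin{equation}
\label{lecam}
J(\mathcal C)=\frac12\sum_u\frac{(P(u)-P'(u))^2}{P(u)+P'(u)}=\frac12\max_\phi\Bigl\{\E_P\phi-\E_{P'}\phi-\tfrac14\bigl(\E_P\phi^2+\E_{P'}\phi^2\bigr)\Bigr\}.
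\end{equation}
It is at most $1$, and by Cauchy--Schwarz it is at least the square of the total variation distance. It does not increase under randomized processing of the readings.

\begin{mylemma}
\label{lem:probe}
Suppose that the last wire $W$ touched by $\mathcal C$ is the output of a gate. Then there is a random configuration $\mathcal C'$, chosen independently of $x,x'$ and of the noise, that touches only wires before $W$ and satisfies
$$\E\,\mathrm{weight}(\mathcal C')\le\mathrm{weight}(\mathcal C),\qquad J(\mathcal C)\le\E\,J(\mathcal C')\quad\mbox{for all }x,x'.$$
\end{mylemma}
\begin{IEEEproof}
Suppose first that two or more probes touch $W$. Remove them all and add one strong probe on $W$. For each removed gate probe that touched a second wire $B$, add a strong probe on $B$. The old readings can be simulated from the new ones, so $J$ does not decrease. Each removed probe frees weight at least $\min\{p/L,1-p\}=3/8$, and $2\cdot\frac38>p$. So the weight does not increase. In the same way, a single gate probe on a unary gate with input $W$ can be replaced by a strong probe on $W$.

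We may now assume that exactly one probe touches $W$, and that it is not of this unary kind. Call its reading $U$, and let $Z$ be the list of the other readings. We will replace this probe by a random set of new probes, and define a real number $\hat U$ from this set and its readings, such that
\begin{equation}
\label{estimator}
\E\hat U=\E U,\qquad\E\hat U^2\le1 .
\end{equation}
Here and below, expectations are conditioned on all wires before $W$, and include the random choice of the probes.

This suffices for the claim about $J$. Given those wires, $Z$ is independent of $U$ and of $\hat U$. Any test function in (\ref{lecam}) has the form $\phi_0(Z)+\phi_1(Z)U$. Replacing $U$ by $\hat U$ preserves its mean and does not increase its second moment, under both $x$ and $x'$. Applying (\ref{lecam}) to each outcome of $\mathcal C'$ gives $J(\mathcal C)\le\E J(\mathcal C')$.

To \emph{sample} $W$ means the following. With probability $p$, place a gate probe on $W$ and set $\hat y=\ell_W\sqrt R\,r/p$, where $r$ is its reading. Otherwise set $\hat y=0$. Then
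$$\E\hat y=\E y_W,\qquad\E\hat y^2=\ell_W^2R/p\le1 .$$
We distinguish four cases, according to the probe that is replaced.

\emph{Strong probe.} Sample $W$ and put $\hat U=\hat y$. The expected new weight is $p$.

\emph{Weak probe.} With probability $1/L$ sample $W$ and put $\hat U=\sqrt L\,\hat y$. Otherwise put $\hat U=0$. The expected new weight is $p/L$.

\emph{Gate probe on a PARITY of $W$ and $B$.} Sample $W$, and if a gate probe is placed, add a strong probe on $B$. Put $\hat U=\pm\hat y\,y_B/\sqrt R$, with the sign of the gate. The expected new weight is $p(1+p)<1$.

In these three cases (\ref{estimator}) is immediate.

\emph{Gate probe on an AND of $W$ and $B$.} Negations only change signs, so let the gate compute $2\alpha\gamma-1$, where $\alpha=(1+y_W)/2$ and $\gamma=(1+y_B)/2$. Sample $W$ and put $\hat\alpha=(1+\hat y)/2$. Then $\E\hat\alpha=\E\alpha$ and $\E\hat\alpha^2\le\E\alpha$.

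If a gate probe is placed, add a strong probe on $B$ and put $\hat\gamma=\gamma$. If not, add a weak probe on $B$, with reading $r'$, and put $\hat\gamma=(1+\sqrt L\,r')/2$. In this second branch $\hat\alpha=1/2$, while $\hat\gamma$ has mean $\gamma$ and second moment $\gamma+(L-1)/4$. Therefore
$$\E[\hat\alpha\hat\gamma]=\gamma\,\E\alpha,\qquad\E[\hat\alpha^2\hat\gamma^2]\le\gamma\,\E\alpha+\frac{(1-p)(L-1)}{16}.$$
So $\hat U=(2\hat\alpha\hat\gamma-1)/\sqrt R$ has the right mean, and
$$R\,\E\hat U^2=1+4\,\E[\hat\alpha^2\hat\gamma^2-\hat\alpha\hat\gamma]\le1+\frac{(1-p)(L-1)}4=1+\frac{39}{784}<R .$$
The expected new weight is
$$p(1+p)+(1-p)\frac pL=\frac{1563}{1568}<1 .$$
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{the:circ}]
Let $\mathcal C_0$ be a single strong probe on the output. Apply Lemma \ref{lem:probe} repeatedly until only input bits are touched, and let $A$ be the random set of these bits. The final configuration has expected weight at most $p$. Every probe has weight at least $3/8$ for each wire it touches. So $\E|A|\le8p/3=10/7$.

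Suppose $f$ depends on bit $i$, and choose $x,x'$ that differ only in this bit with $f(x)\ne f(x')$. Then $J(\mathcal C_0)\ge\Delta^2$. For the final configuration, $J=0$ if $i\notin A$, and $J\le1$ in any case. Hence $\Prob[i\in A]\ge\Delta^2$. The distribution of $A$ does not depend on $x,x'$, so we can sum over all such $i$. Their number is at most $10/(7\Delta^2)$.
\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}
With Theorem \ref{the:main}, the noise threshold for formulas is known for every fan-in. For even $k\ge4$, the number $kb$ equals $1/(1-2\beta_{k-1})$, so
$$1-2\beta_k=\frac{1-2\beta_{k-1}}{\rho(\mu)} .$$
Thus the last input of an even gate always helps. The gain comes from keeping the wires slightly unbalanced, near mean $\mu$, where $T$ is steeper than at mean $0$.

For circuits of 2-input gates, the threshold lies between $(3-\sqrt7)/4$ and $1/7$, and its value remains open. One source of loss in Lemma \ref{lem:probe} is visible. When $W$ is processed, other probes may still depend on the noise of the second input $B$. Our estimates therefore have to hold for both values of $y_B$, and cannot average over that noise.

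\subsection{Choice of potential function}
\label{choice}
Each piece of (\ref{h}) has its own purpose. The middle piece $1-m^2$ makes the weights in (\ref{L1}) equal. At the threshold, $\bar T$ maps the pair $(\mu,h(\mu))$ to $(\mu,-h(\mu))$, and it reflects nearby means about $\mu$. Inputs on the middle piece just left of $\mu$ therefore produce outputs just right of $\mu$, along a curve of slope $-\sigma_1$. This dictates the size $\kappa$ of the bend. The outer linear piece leads to the constant wires $(\pm1,0)$, and it keeps all other extreme points inside the region where Fact \ref{fact:super} holds.

For $k=2$ the number $\kappa$ is negative, so the bend would go the wrong way and $h$ would not be concave. That case is covered by Unger's theorem \cite{U}, and not by our proof.

\end{document}
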